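\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Qcsp}{QCSP}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\lele}{ll}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCs}{\mathcal{C}^{\mathrm s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Surjective Polymorphisms and Quantified Constraints]
{Surjective Polymorphisms and Quantified Constraints: Closing the Gaps}
\author{Claude}
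\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A relation is \emph{positive Horn definable} if it can be defined using
conjunction and both quantifiers. Over a finite structure, these are
exactly the relations preserved by all surjective polymorphisms. We
settle whether this extends to $\omega$-categorical structures. It holds
for every temporal constraint language, but it fails in general: there
are two structures, definable from equality and one constant, that have
the same surjective polymorphisms although quantified constraint
satisfaction is in P for one and PSPACE-complete for the other.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a relational structure. A \emph{positive Horn formula}
is built from atomic formulas, including equalities and $\bot$, by means
of $\wedge$, $\exists$, and $\forall$. It is \emph{primitive positive}
if $\forall$ does not occur. When $\Gamma$ has a finite signature, the
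\emph{quantified constraint satisfaction problem} $\Qcsp(\Gamma)$ asks
whether a given positive Horn sentence holds in $\Gamma$. Its
restriction to primitive positive sentences is the constraint
satisfaction problem (CSP) of $\Gamma$.

The algebraic approach to the CSP rests on a preservation theorem: a
relation is primitive positive definable if and only if all
polymorphisms preserve it. Bodirsky and Ne\v{s}et\v{r}il~\cite{BN}
extended this theorem from finite to $\omega$-categorical structures.
Its counterpart for the QCSP is the following statement about $\Gamma$,
which we call \emph{surjective preservation}.
\begin{quote}
A relation is positive Horn definable in $\Gamma$ if and only if it is
preserved by all surjective polymorphisms of $\Gamma$.
\end{quote}
The forward implication always holds, because positive Horn formulas are
preserved by direct powers and by surjective homomorphisms. Among
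structures for which the converse holds too, the surjective
polymorphisms determine the complexity of the QCSP. Surjective
preservation is known for:
\begin{enumerate}
\item finite structures~\cite{BBCJK};
\item structures that are first-order definable from equality~\cite{BC};
\item $\omega$-categorical structures that are isomorphic to their own
square~\cite{CM}.
\end{enumerate}
For arbitrary $\omega$-categorical structures, Chen and
M\"uller~\cite{CM} characterized positive Horn definability by
surjective \emph{periomorphisms}, which have infinite arity. These works
leave open whether operations of finite arity suffice.

The natural test case is formed by the \emph{temporal constraint
languages}, the structures that are first-order definable in $(\Q;<)$.
Their CSPs were classified in~\cite{BK}, and their QCSPs have been
studied in a series of papers~\cite{CW1,CW2,BCW,Wrona,RSW}. The order
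creates an obstacle that is absent in (2). There, a polymorphism with
infinite range becomes surjective when its values are renamed. Here the
renaming must respect the order, and the range may have endpoints or
\emph{gaps}, that is, pairs of consecutive values. We prove the
following.
\begin{itemize}
\item Surjective preservation holds for every temporal constraint
language (Theorem~\ref{thm:main}).
\item It fails for a structure that is definable from equality and one
constant. For such structures the surjective polymorphisms do not even
distinguish QCSPs in P from PSPACE-complete ones
(Theorem~\ref{thm:counter}).
\end{itemize}

Our starting point is an idea of Bodirsky, Chen, and
Wrona~\cite[Lemma~4.2]{BCW}. For languages preserved by $\min$ or by
$\mx$, they show that a universal variable of a satisfiable formula need
only be tried at one value, above all the free variables. An auxiliary
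solution is pushed so far up that it does not disturb the given values,
and the polymorphism then carries the one large value to every position.
They use this to obtain algorithms. We apply it to operations instead of
formulas: an auxiliary argument fills all gaps in the range of a
polymorphism, and pushing it up recovers the polymorphism on any finite
set (Lemma~\ref{lem:pp}). A second construction fills the gaps with
intervals taken from higher up in the range itself
(Lemma~\ref{lem:ll}).

\section{Temporal Clones}
\label{sect:clones}

An operation $f\colon D^k\to D$ \emph{preserves} a relation $R$ if
applying $f$ coordinatewise to $k$ tuples of $R$ always gives a tuple of
$R$. The set $\Pol(\Gamma)$ of \emph{polymorphisms} consists of the
operations that preserve all relations of $\Gamma$. An operation is
\emph{essential} if it depends on at least two arguments. A \emph{minor}
of $g$ is an operation of the form $x\mapsto g(x_{i_1},\dots,x_{i_m})$.

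\begin{theorem}[\cite{BN}]
\label{thm:BN}
In a countable $\omega$-categorical structure, a relation is primitive
positive definable if and only if it is preserved by all polymorphisms.
\end{theorem}

Temporal constraint languages are $\omega$-categorical. A \emph{temporal
clone} is a set $\cC=\Pol(\Gamma)$ where $\Gamma$ is such a language. It
is closed under composition and contains $\Aut(\Q;<)$. By an
\emph{automorphism} we always mean a member of this group. A relation is
first-order definable in $(\Q;<)$ if and only if all automorphisms
preserve it.

Two functions $r,r'$ with values in linear orders are \emph{similar} on
a set $X$ if $r(p)\le r(q)\Leftrightarrow r'(p)\le r'(q)$ for all
$p,q\in X$. If $X$ is not mentioned, it is the whole domain. The
following facts are standard. The first comes from the homogeneity of
$(\Q;<)$, and the second then follows by K\H{o}nig's lemma.

\begin{observation}
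\label{obs:local}
Let $\cC$ be a temporal clone.
\begin{enumerate}
\item If an operation is similar on each finite set to some member of
$\cC$, then it belongs to $\cC$.
\item Consider a set of conditions of the forms $g(p)=g(q)$ and
$g(p)\neq g(q)$, where $p,q\in\Q^k$. If every finite subset is satisfied
by some $g\in\cC$, then so is the whole set.
\end{enumerate}
\end{observation}

We may therefore specify operations up to similarity, as functions from
$\Q^k$ to any linear order. With tuples ordered lexicographically, put
$\lex(x,y)=(x,y)$ and
\[
\pp(x,y)=\begin{cases}(0,x)&\text{if }x\le0,\\(1,y)&\text{if }x>0,\end{cases}
\qquad
\lele(x,y)=\begin{cases}(0,x,y)&\text{if }x\le0,\\(1,y,x)&\text{if }x>0.\end{cases}
\]
A temporal clone that contains $\lele$ also contains $\lex$. The
\emph{dual} of $f$ is the operation $-f(-x_1,\dots,-x_k)$. Reversing the
order of $\Q$ turns each of our statements into one about duals.

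The relation $\Betw(x,y,z)$ says that $y$ lies strictly between $x$ and
$z$. The relation $\Cyc(x,y,z)$ says that $x<y<z$, $y<z<x$, or $z<x<y$.
The relation $\Sep(x,z,y,w)$ says that the four points are distinct and
that exactly one of $y,w$ lies between $x$ and $z$. The algebraic part
of the classification by Bodirsky and K\'ara gives the following.

\begin{theorem}[\cite{BK}]
\label{thm:BK}
Every temporal clone $\cC$ satisfies at least one of the following:
\begin{enumerate}
\item $\cC$ contains a constant operation;
\item $\cC$ contains all permutations of $\Q$;
\item $\cC$ preserves one of $\Betw$, $\Cyc$, $\Sep$;
\item $\cC$ preserves $<$ and contains $\pp$, $\lele$, or the dual of
one of them.
\end{enumerate}
\end{theorem}

Let $A\subseteq\Q$ be finite. Let $G_A$ be the group of maps
$x\mapsto(\alpha_1(x_1),\dots,\alpha_k(x_k))$ on $\Q^k$, where the
$\alpha_i$ are automorphisms fixing $A$ pointwise. An operation $g$ is
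\emph{canonical over $A$} if $g\circ\alpha$ is similar to $g$ for all
$\alpha\in G_A$.

\begin{proposition}[\cite{BPT,BPcan}]
\label{prop:canon}
For every $f\colon\Q^k\to\Q$ and every finite $A\subseteq\Q$ there is an
operation $g$, canonical over $A$, which on each finite set is similar
to $f\circ\alpha$ for some $\alpha\in G_A$.
\end{proposition}

This $g$ belongs to every temporal clone containing $f$, and it is
similar to $f$ on $A^k$. Suppose that $g$ is binary and that $I$ is an
open interval disjoint from $A$. On $I^2$, either $g$ is constant, or it
is a strictly monotone function of one argument, or it is similar to
$\lex(\pm x,\pm y)$ or $\lex(\pm y,\pm x)$ for some choice of signs.

For a temporal clone $\cC$, let $\cCs$ be the set of operations that
preserve every relation preserved by all surjective members of $\cC$.
Since automorphisms are surjective, $\cCs$ is a temporal clone, and
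$\cCs\subseteq\cC$. Call an operation \emph{dense} if its range is a
dense linear order without endpoints. By Cantor's theorem, a dense
operation is similar to a surjective one. Hence \emph{every dense member
of $\cC$ belongs to $\cCs$}.

\medskip
{\bf Example.} The operation $\mx$ is given by $\mx(x,y)=(\min(x,y),0)$
for $x\ne y$ and $\mx(x,x)=(x,1)$. Every value is an end of a gap, so
$\mx$ is not dense.

\section{Constructions of Dense Operations}

\subsection{Clones containing $\pp$}

Here one large value suffices to fill all gaps.

\begin{lemma}
\label{lem:pp}
Let $\cC$ be a temporal clone containing $\pp$, let $f\in\cC$ be
$k$-ary, and let $S\subseteq\Q^k$ be finite and non-empty. If $f$ takes
a value greater than $\max f(S)$, then $f$ is similar on $S$ to a member
of $\cCs$.
\end{lemma}

\begin{proof}
We first show that if $r_1,r_2\colon\Q^n\to\mathbb R$ are similar to
members of $\cC$ and have disjoint ranges, then $\min(r_1,r_2)$ is
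similar to a member of $\cC$. It suffices to prove this on each finite
set $X$, which we do by induction on $|X|$. Say that the least value of
$\min(r_1,r_2)$ on $X$ is a value of $r_1$. It is then attained exactly
on the set $X_0\subseteq X$ where $r_1$ is least. Choose $r\in\cC$
similar to $r_1$ with value $0$ on $X_0$. By induction, choose $q\in\cC$
similar to $\min(r_1,r_2)$ on $X\setminus X_0$. Then $\pp(r,q)$ is
similar to $\min(r_1,r_2)$ on $X$.

We may assume that $\max f(S)=0$. Since $f$ takes a positive value, the
range of $\pp(f(x),y)$ has no greatest element. So this operation is
similar to a function $r(x,y)$ whose range is a subset of $\sqrt2+\Q$
that is unbounded above. By the first paragraph,
\[
F(x,y,z)=\min(r(x,y),z)
\]
specifies a member of $\cC$. Its range is a set of reals containing
$\Q$, so $F$ is dense and belongs to $\cCs$. Now push the last argument
up. For large $N$ and all $s\in S$ we have $F(s,s_1,s_1+N)=r(s,s_1)$,
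and this is similar to $f$ on $S$ because $f(s)\le0$.
\end{proof}

{\bf Example.} The large value is needed. The relation
$x\ne y\vee x\ge z$ is preserved by $\pp$ and by the constant
operations. Quantifying $z$ universally defines $x\neq y$. So for the
clone $\cC$ of this relation, $\cCs$ contains no constant operation.

\subsection{Clones containing $\lele$}

Since $\lele$ is injective, an auxiliary argument would separate points
of $S$ that $f$ identifies. We instead combine two copies of one
operation, and let each in turn fill the gaps of the other.

Let $L$ be a linear order. The \emph{row order} on $L^2$ is the
lexicographic order in which the first coordinate leads. In the
\emph{column order} the second coordinate leads. A linear order $\prec$
on $L^2$ is a \emph{shelling} if every $p$ is the least element of
$\{q\mid q\succeq p\}$ in the row order or in the column order.

\begin{lemma}
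\label{lem:shell}
Let $L$ be a countable linear order without endpoints. Suppose that
above every element of $L$ there is a convex subset of $L$ isomorphic to
$\Q$. Then $L^2$ has a shelling that is dense and has no endpoints.
\end{lemma}

\begin{proof}
Choose an increasing sequence $(a_n)_{n\in\mathbb Z}$ that is unbounded
in $L$ in both directions, and convex sets $J_n\cong\Q$ above $a_{n+1}$.
For even $n$, let $<_n$ be the row order and let
$E_n=\{a_n\}\times J_n$. For odd $n$, let $<_n$ be the column order and
let $E_n=J_n\times\{a_n\}$. In both cases $E_n$ is convex for $<_n$. Let
$D_n$ be the set of points that are $<_n$-below all of $E_n$. Then
\[
D_{n-1}\cup E_{n-1}\subseteq D_{n+1}
\qquad\text{and}\qquad
E_n\cap D_{n+1}=\emptyset,
\]
where the second statement holds because $J_n$ lies above $a_{n+1}$.

The sets $U_n=D_n\cup D_{n-1}\cup E_{n-1}$ thus increase with $n$. Their
intersection is empty and their union is $L^2$. So the blocks
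$B_n=U_{n+1}\setminus U_n$ partition $L^2$, and $B_n$ is the disjoint
union of $E_n$ and $K_n=D_{n+1}\setminus U_n$. Identify $(E_n,<_n)$ with
$\Q$ and $(K_n,<_{n+1})$ with a subset of $\sqrt2+\Q$, and order $B_n$
as a set of reals. Let $\prec$ be the order obtained by arranging the
blocks according to $n$. Each block is dense and has no endpoints, and
hence the same holds for $\prec$.

Let $p\in B_n$ and $q\succ p$, so that $q\notin U_n$. Suppose first that
$p\in E_n$. Either $q\in E_n$, or $q$ is outside the initial segment
$D_n\cup E_n$ of $<_n$. In both cases $p<_nq$. Suppose now that
$p\in K_n$. Either $q\in K_n$, or $q$ is outside the initial segment
$D_{n+1}$ of $<_{n+1}$. In both cases $p<_{n+1}q$. So $\prec$ is a
shelling.
\end{proof}

\begin{lemma}
\label{lem:ll}
If a temporal clone $\cC$ preserves $<$ and contains $\lele$, then
$\cC=\cCs$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:canon} and Observation~\ref{obs:local}, it
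suffices to show that $\cCs$ contains every $h\in\cC$ that is canonical
over a finite non-empty set $A$. Let $k$ be the arity of $h$ and let
$I=(\max A,\infty)$. Since $h$ preserves $<$, it is not constant on
$I^k$. By canonicity it is strictly monotone on $I^k$ in some argument,
say the first. Write $\bar x$ for $(x_2,\dots,x_k)$ and put
\[
g(x,z)=\lex\big(h(x),h(z,\bar x)\big).
\]
Then $g\in\cC$, and $g(x,x_1)$ is similar to $h$. We claim that the
range $L$ of $g$ satisfies the assumptions of Lemma~\ref{lem:shell}. It
has no endpoints because $g$ preserves $<$. For $p\in I^k$, the set
$J=\{g(p,t)\mid t\in I\}$ is isomorphic to $\Q$. It lies above any given
element of $L$ once all entries of $p$ are large enough.

To see that $J$ is convex, let $g(q,s)$ lie strictly between $g(p,t)$
and $g(p,t')$, where $t,t'\in I$. Then $h(q)=h(p)$, and $h(s,\bar q)$
lies strictly between $h(t,\bar p)$ and $h(t',\bar p)$. We use
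canonicity three times, each time acting on the first coordinate only.
\begin{itemize}
\item We have $s\in I$. Otherwise some automorphism fixes $A\cup\{s\}$
pointwise and sends $t$ to $t'$, and then $h(s,\bar q)$ compares in the
same way with $h(t,\bar p)$ and with $h(t',\bar p)$.
\item We have $q_1=p_1$. Otherwise we could move $p_1$ while fixing
$A\cup\{q_1\}$. This would preserve the equality $h(p)=h(q)$, contrary
to strict monotonicity.
\item Moving $p_1=q_1$ to $s$ now gives $h(s,\bar q)=h(s,\bar p)$.
\end{itemize}
Hence $g(q,s)=g(p,s)\in J$, and the claim follows.

Let $\prec$ be the shelling given by Lemma~\ref{lem:shell}. We show by
induction that on each finite $X\subseteq L^2$ it is induced by a binary
member of $\cC$. Let $p$ be the $\prec$-least point of $X$, and let
$r\in\cC$ induce $\prec$ on $X\setminus\{p\}$. There is
$\lambda\in\cC$, similar to $\lex(x,y)$ or to $\lex(y,x)$, that is $0$
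at $p$ and positive on $X\setminus\{p\}$. Then $\lele(\lambda,r)$
induces $\prec$ on $X$.

It follows that the function $F(x,z,x',z')=(g(x,z),g(x',z'))$, with
values in $(L^2,\prec)$, specifies a member of $\cC$. It is dense, and
so belongs to $\cCs$. On the diagonal of $L^2$, every shelling agrees
with the order of $L$. Therefore $F(x,x_1,x,x_1)$ is similar to $h$, and
$h\in\cCs$.
\end{proof}

\subsection{Clones preserving $\Betw$, $\Cyc$, or $\Sep$}

For $\Betw$, the next lemma is essentially contained in~\cite{BPbirk}.

\begin{lemma}
\label{lem:dictator}
If $f\colon\Q^k\to\Q$ preserves $\Betw$, $\Cyc$, or $\Sep$, then there
is an index $d$ such that $f(x)=f(y)$ implies $x_d=y_d$.
\end{lemma}

\begin{proof}
It suffices to find such an index on each box $B=(-\infty,N)^k$, since
one index then works for arbitrarily large $N$. Let $w=(N,\dots,N)$. In
the case of $\Betw$, let $\prec$ be $<$. In the other two cases
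$f(w)\notin f(B)$. We then obtain an order $\prec$ on
$\Q\setminus\{f(w)\}$ by placing the numbers above $f(w)$ before those
below it.

Call $x,y\in B$ \emph{apart} if they differ in every coordinate, and
call the sign vector of $y-x$ their \emph{pattern}. Suppose that $(x,y)$
and $(x,y')$ are apart and have the same pattern. We show that $f(y)$
and $f(y')$ lie strictly on the same $\prec$-side of $f(x)$.

In the cases of $\Betw$ and $\Sep$, choose $z\in B$ such that in each
coordinate both $y$ and $y'$ lie strictly between $x$ and $z$. Applying
$f$ to $\Betw(x,y,z)$, or to $\Sep(x,z,y,w)$, shows that $f(y)$ lies
strictly $\prec$-between $f(x)$ and $f(z)$. The same holds for $f(y')$.
In the case of $\Cyc$, choose $z\in B$ above $y$ and $y'$ in each
coordinate, such that $(x,z)$ still has the same pattern. Applying $f$
to $\Cyc(w,y,z)$ gives $f(y)\prec f(z)$. Applying it to $\Cyc(x,y,z)$
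then puts $f(y)$ and $f(z)$ strictly on the same side of $f(x)$. Again
the same holds for $f(y')$.

Any two pairs that are apart and have the same pattern can be widened to
a common pair by changing one point at a time. So the
$\prec$-comparison of $f(x)$ and $f(y)$ depends only on the pattern.
After reversing $\prec$ if necessary, the all-positive pattern gives
$f(x)\prec f(y)$. Regard three points that are pairwise apart as
alternatives and the coordinates as voters. We have a rule that
aggregates linear orders into a linear order, respects unanimity, and
decides each pair from the votes on that pair alone. By Arrow's
theorem~\cite{Arrow}, such a rule has a dictator $d$. Thus $x_d<y_d$
implies $f(x)\prec f(y)$ when $x$ and $y$ are apart. For arbitrary
$x,y\in B$ with $x_d<y_d$, the same conclusion follows by passing
through a point $z$ that is apart from both and has $x_d<z_d<y_d$.
\end{proof}

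\begin{lemma}
\label{lem:betw}
If a temporal clone $\cC$ preserves $\Betw$, $\Cyc$, or $\Sep$ and has
an essential member, then $\cC=\cCs$.
\end{lemma}

\begin{proof}
Let $g\in\cC$ be essential, with index $d$ as in
Lemma~\ref{lem:dictator}. There are tuples $a,a'$ that differ only in a
coordinate $j\ne d$ and have $g(a)\ne g(a')$. Let $r\in\cC$ be binary,
and suppose that $r(p)=r(q)$ although $p_i\neq q_i$ for some
$i\in\{1,2\}$. Substitute $x_i$ for the $j$-th argument of $g$ and
$r(x_1,x_2)$ for all other arguments, composed with automorphisms so
that $\{p,q\}$ is sent to $\{a,a'\}$. The result separates $p$ from $q$.
By the choice of $d$, it also separates every pair that $r$ separates.

Hence $\cC$ has a binary member that is injective on any given finite
set, and by Observation~\ref{obs:local} it has an injective one. By
Proposition~\ref{prop:canon}, it contains $\lex(\sigma x,\sigma'y)$ for
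some signs $\sigma,\sigma'$. Identifying the variables shows that it
contains $x\mapsto\sigma x$, and so it contains $\lex(x,\sigma'y)$.

Now let $f\in\cC$, with index $e$ as in Lemma~\ref{lem:dictator}. The
operation $F(x,z)=\lex(f(x),\sigma'z)$ is dense, and $F(x,x_e)$ is
similar to $f$. So $f\in\cCs$.
\end{proof}

\section{Preservation Results}

We can now turn to the main theorem.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a temporal constraint language. A relation is positive
Horn definable in $\Gamma$ if and only if it is preserved by all
surjective polymorphisms of $\Gamma$.
\end{theorem}

Let $\Gamma^*$ be the expansion of $\Gamma$ by all positive Horn
definable relations. We call clones of the form $\Pol(\Gamma^*)$
\emph{$\forall$-closed}. In such a clone we can add one value to the
range of an operation, at the cost of increasing its arity.

\begin{lemma}
\label{lem:ext}
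Let $\cC$ be $\forall$-closed, let $f\in\cC$ be $k$-ary, let
$S\subseteq\Q^k$ be finite and non-empty, and let $b\in\Q$. Then some
$g\in\cC$ takes the value $b$ and has a minor that agrees with $f$ on
$S$.
\end{lemma}

\begin{proof}
Enumerate $S$, and let $t_i\in\Q^{|S|}$ list the $i$-th entries of its
elements. Let $T$ consist of all tuples
$g((t_{i_1},d_1),\dots,(t_{i_m},d_m))$ with $g\in\cC$ and
$d_1,\dots,d_m\in\Q$. Since $\cC$ preserves $T$, Theorem~\ref{thm:BN}
shows that $T$ is a relation of $\Gamma^*$. So is the relation defined
by $\forall y\,T(x,y)$. The latter contains $t_1,\dots,t_k$, and hence
contains $f(t_1,\dots,t_k)$. Therefore $(f(t_1,\dots,t_k),b)\in T$,
which is the assertion.
\end{proof}

\subsection{Clones with constant operations}

\begin{proposition}
\label{prop:const}
If a $\forall$-closed temporal clone $\cC$ contains a constant operation
and an essential operation, then it contains $\pp$ or its dual.
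\end{proposition}

\begin{proof}
All constant operations belong to $\cC$, so we may substitute constants
for arguments. This has two consequences.

First, $\cC$ has a binary essential member. Indeed, let $g$ be essential
and depend on its first argument. Choose tuples $c,d$ such that
$g(\cdot,c)$ is non-constant and differs from $g(\cdot,d)$. Pass from
$c$ to $d$ one coordinate at a time. The first step at which the unary
function changes gives a binary essential operation.

Second, if $\cC$ does not preserve $\le$, then changing one coordinate
at a time in a violating pair gives a unary $u\in\cC$ with $u(0)>u(1)$.

\smallskip\noindent
\emph{Case 1: $\cC$ preserves $\le$.}
Apply Lemma~\ref{lem:ext} with $b>\max f(S)$. Since $g$ is monotone, its
minor $f'$ satisfies $f'(t,\dots,t)\ge b$ for all large $t$. So, without
changing the arity, we can keep an operation fixed on a finite set and
add a larger value on the diagonal. Dually, we can add a smaller one.

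Start with a constant unary operation and repeat these steps. We obtain
members of $\cC$ that collapse a given block of consecutive elements of
a finite set and are otherwise strictly increasing on that set. Hence
$\cC$ contains all weakly increasing unary operations.

Start instead with a binary essential operation, and keep witnesses of
essentiality in $S$. We obtain binary essential operations $g\in\cC$
with arbitrarily long sequences $t_1<t_2<\cdots$ on which $g(t_i,t_i)$
strictly increases. Colour each triple $i<j<k$ by the truth values of
$g(t_i,t_j)=g(t_i,t_k)$ and of $g(t_i,t_k)=g(t_j,t_k)$. By Ramsey's
theorem, we may assume that all triples have the same colour. The two
equalities cannot both hold, since
\[
g(t_1,t_2)\le g(t_2,t_2)<g(t_3,t_3)\le g(t_3,t_4).
\]
So, after possibly exchanging the arguments, some function
$\ell=g(\cdot,y_0)$ is strictly increasing on a set $Y$ that is as large
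as we wish. As $g$ is essential, some $\ell'=g(\cdot,y_1)$ differs from
$\ell$. Up to duality we have $y_0<y_1$, and thus $\ell\le\ell'$.

We claim that for every $m$, up to duality, some $\omega\in\cC$ has one
of the following behaviours on $\{1,\dots,m\}\times\{0,1\}$:
\begin{itemize}
\item[(a)] $\omega(x,\varepsilon)=x$ for $x<m$, and
$\omega(m,\varepsilon)=m+\varepsilon$;
\item[(b)] $\omega(x,0)=x$ and $\omega(x,1)=m+1$.
\end{itemize}
Suppose that $\ell=\ell'$ at $2m$ points of $Y$. Choose $x_0$ with
$\ell(x_0)<\ell'(x_0)$. Then $m$ of these points lie on the same side of
$x_0$. Discard the one nearest to $x_0$. On the other $m-1$ points
together with $x_0$, the operation $g$ gives (a) or its dual.

Otherwise $\ell<\ell'$ at all but fewer than $2m$ points of $Y$. Among
these, Ramsey's theorem gives $x_1<\dots<x_{m+1}$ such that either
$\ell'(x_i)<\ell(x_j)$ for all $i<j$, or $\ell'(x_i)\ge\ell(x_j)$ for
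all $i<j$. Restrict to $x_1,\dots,x_m$ and compose $g$ with a weakly
increasing map. This gives (a) in the first case and (b) in the second,
and proves the claim.

One behaviour occurs for infinitely many $m$, and hence for all $m$. Fix
a finite $X\subseteq\Q^2$. If the behaviour is (a), let $X_1,\dots,X_r$
be the fibres of $\pp$ on $X$, in increasing order. For $j<r$ there is a
weakly increasing $\{0,1\}$-valued function of one coordinate that
vanishes on $X_j$ and equals $1$ on all later fibres. Start with a
constant operation and use these functions in turn as $\varepsilon$.
Each application of $\omega$ splits the next $X_j$ off the top fibre,
and we end with an operation similar to $\pp$ on $X$.

If the behaviour is (b), start with the projection $(x,y)\mapsto y$. For
each first coordinate $a\ge0$ occurring in $X$, in increasing order, use
$\omega$ to send the points with $x\ge a$ to a new top value. The result
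is similar on $X$ to the dual of $\pp$.

\smallskip\noindent
\emph{Case 2: $\cC$ does not preserve $\le$, and some non-constant unary
$e\in\cC$ has finite range.}
We show that $\cC$ contains all operations, by the classical argument of
S{\l}upecki and Yablonskii~\cite{Yab}. Some fibre of $e$ has infinitely
many points on one side of a point outside that fibre. So for every
finite set of at least two rationals, some member of $\cC$ is two-valued
on the set and separates one extreme element from the others. Applying
this to the range of $e$, we may assume that $e$ has two values.

Repeated use of Lemma~\ref{lem:ext} gives essential members of $\cC$
with arbitrarily many values. Let $g$ be one with at least three values,
depending on its first argument. There are $a,b\in\Q$ and tuples $c,d$
such that
\begin{equation}
\label{eq:three}
g(a,c),\quad g(b,c),\quad g(a,d)\qquad\text{are pairwise distinct.}
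\end{equation}
Indeed, choose $c$ with $g(\cdot,c)$ non-constant. If $g(\cdot,c)$
misses a value $g(a,d)$, choose $b$ with $g(b,c)\ne g(a,c)$. Otherwise
choose $a,d$ with $g(a,d)\neq g(a,c)$, and then $b$ giving a third
value.

The operation $u$ provides negation on $\{0,1\}$. So some binary member
of $\cC$ takes the values $g(a,c),g(b,c),g(a,d),g(b,d)$ on $\{0,1\}^2$.
If these are distinct, separate an extreme one from the others. If not,
two of them occur exactly once, and we separate those two by $e$. Either
way, we obtain a member of $\cC$ that is two-valued on $\{0,1\}^2$ and
takes one value exactly once. Together with negation, it yields
conjunction.

Let $X\subseteq\Q^n$ be finite. The subsets of $X$ whose indicator
functions extend to members of $\cC$ form a Boolean algebra, which by
means of $e$ separates points. So every function on $X$ with at most two
values extends to a member of $\cC$. Assume that this holds for fewer
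than $l\ge3$ values, and let $w$ have $l$ values. Choose $g$ as above
with at least $l$ values. Extend the three points in~\eqref{eq:three} to
a set $P$ of $l$ points with distinct $g$-values. Each coordinate takes
fewer than $l$ values on $P$. Choose $w'\colon X\to P$ such that
$g\circ w'$ is similar to $w$. The coordinates of $w'$ extend to members
of $\cC$, and hence so does $w$.

\smallskip\noindent
\emph{Case 3: $\cC$ does not preserve $\le$, and all its non-constant
unary members have infinite range.}
We first find non-constant unary members with arbitrarily large fibres.
Apply Lemma~\ref{lem:ext} to the unary constant $c$, a large set $S$,
and some $b\neq c$. Let $g(d)=b$. If $g(x,\dots,x)$ is not constant, it
is as required. Otherwise take $g(\alpha_1(x),\dots,\alpha_m(x))$, where
the automorphism $\alpha_i$ sends $0$ to $d_i$ and fixes all
sufficiently large numbers.

At least half of such a fibre lies on one side of a point outside it. Up
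to duality, Observation~\ref{obs:local} and
Proposition~\ref{prop:canon} therefore give $e\in\cC$ that is canonical
over $\{0\}$, is constant on $(0,\infty)$, and has $e(0)\ne e(1)$. It
follows that no non-constant unary $v\in\cC$ has a least value $a$,
because $e(v(x)-a)$ would then have exactly two values.

As $e$ has infinite range, it is strictly monotone on $(-\infty,0)$, and
$e(1)$ is above or below all these values. Let $e'$ be $e$ precomposed
with an isomorphism from $\Q$ onto $\Q\setminus\{0\}$. Since $e'$ has no
least value, $e(1)$ is above. If $e$ were decreasing on $(-\infty,0)$,
then $\cC$ would contain $x\mapsto-x$, and $-e'$ would have a least
value. So $e$ is increasing there, and $\cC$ contains
$\tau(x)=\min(x,0)$.

Let $J$ be an open interval and let $p$ be a point above it. Then
$J\cup\{p\}$ is the range of an operation similar to $\tau$. So on
$J\cup\{p\}$, every unary $v\in\cC$ is constant or has no least value.
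In particular:
\begin{itemize}
\item[(i)] $v(p)$ is not below all of $v(J)$;
\item[(ii)] $v$ is not strictly decreasing on any open interval;
\item[(iii)] if $v$ is constant on $J$, it has the same value everywhere
above $J$.
\end{itemize}

Next we show that $\lex\notin\cC$. Otherwise $\lex(u(x),x)$ yields an
injective $r\in\cC$ with $r(0)>r(1)$, which we may take to be canonical
over $\{0,1\}$. By (i) and (ii), $r$ is increasing on
$(-\infty,1]\setminus\{0\}$. So on $(-\infty,1]$ it moves the point $0$
to the top and keeps the order of all other points. Repeated moves of
this kind reverse any finite set. Then $\cC$ contains $x\mapsto-x$,
contrary to (ii).

Finally, take a binary essential $g\in\cC$ that is canonical over a set
$A$ containing witnesses of essentiality. There are $x_0,y_0\in A$ such
that $g(x_0,\cdot)$ and $g(\cdot,y_0)$ are non-constant. By (ii) and
(iii), both are strictly increasing on $I=(-\infty,\min A)$. If $g$ were
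constant on $I^2$, then (iii) would make $g(\cdot,y_0)$ constant on $I$.
Nor is $g$ injective on $I^2$, because (ii) would then force
$\lex\in\cC$. By symmetry, we may thus assume that on $I^2$ the value
$g(x,y)$ is a strictly increasing function of $x$ alone. By canonicity
and (i), $g(x_0,y)$ lies above $g(I^2)$ for all $y\in I$. Every finite
restriction of $\pp$ therefore occurs in $g$ after we map the first
argument into $I\cup\{x_0\}$, using $\tau$, and the second argument into
$I$. Hence $\pp\in\cC$.
\end{proof}

\subsection{Temporal languages}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC=\Pol(\Gamma^*)$. It suffices to prove that $\cC=\cCs$. Indeed,
a relation preserved by all surjective polymorphisms of $\Gamma$ is then
preserved by $\cC$. By Theorem~\ref{thm:BN} it is primitive positive
definable in $\Gamma^*$, and so positive Horn definable in $\Gamma$.

Suppose first that $\cC$ has no essential member. Then in
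Lemma~\ref{lem:ext}, for unary $f$, the minor has the same range as $g$.
Starting from a finite restriction of a unary $f\in\cC$, we can thus
alternately add the next rational to its domain and to its range. The
union is a surjective member of $\cC$. So $\cC=\cCs$. From now on,
assume that $\cC$ has an essential member.

Suppose that $\pp\in\cC$. Given $f\in\cC$ and a finite set $S$, apply
Lemma~\ref{lem:ext} with $b>\max f(S)$. Then apply Lemma~\ref{lem:pp} to
$g$ and the set $\{(s_{i_1},\dots,s_{i_m})\mid s\in S\}$ determined by
the minor. This shows that $f$ is similar on $S$ to a member of $\cCs$.
So $\cC=\cCs$, and the same holds if $\cC$ contains the dual of $\pp$.
By Proposition~\ref{prop:const}, this covers all clones with a constant
operation.

Suppose that $\cC$ contains all permutations but no constant operation.
For $f\in\cC$, the function $f(x,\dots,x)$ has no infinite fibre, since
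such a fibre would give a constant operation. So there is a bijection
$\beta$ from the range of $f$ onto $\Q$. On every finite set, $\beta f$
and $f$ differ by a permutation. Hence $\beta f$ is a surjective member
of $\cC$, and $f\in\cCs$.

By Theorem~\ref{thm:BK}, the remaining cases are those of
Lemma~\ref{lem:ll}, its dual, and Lemma~\ref{lem:betw}.
\end{proof}

When the order itself is available, universal quantifiers add no
expressive power.

\begin{corollary}
\label{cor:elim}
If $<$ is a relation of a temporal constraint language $\Gamma$, then
every positive Horn definable relation is primitive positive definable
in $\Gamma$.
\end{corollary}

\begin{proof}
The clone $\cC=\Pol(\Gamma)$ falls under (3) or (4) of
Theorem~\ref{thm:BK}. Since it preserves $<$, the range of each member
has no endpoints, and each non-essential member is dense. So
Lemmas~\ref{lem:pp}, \ref{lem:ll}, and~\ref{lem:betw}, with their duals,
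give $\cC=\cCs$. A positive Horn definable relation is preserved by
$\cCs$, and Theorem~\ref{thm:BN} applies.
\end{proof}

\subsection{A counterexample with one constant}

Lemma~\ref{lem:ext} adds one value at a time and increases the arity at
each step. For temporal languages we were able to add all values with
boundedly many arguments. In general this is impossible. Define the
following relations on $\Q$:
\begin{align*}
Z(x)&\;\equiv\;x=0, \qquad\qquad N(x)\;\equiv\;x\ne0,\\
R(x,y,u,v)&\;\equiv\;x=y\;\vee\;(x\ne0\wedge y\ne0\wedge u=v),\\
T(x,y,z)&\;\equiv\;(x=0\vee y=0\vee z=0)\wedge(x\ne0\vee y\ne0\vee z\ne0).
\end{align*}
The structures $\Gamma_1=(\Q;Z,N,R)$ and $\Gamma_2=(\Q;Z,N,R,T)$ are
definable from equality and $0$, and so are $\omega$-categorical.

\begin{theorem}
\label{thm:counter}
The structures $\Gamma_1$ and $\Gamma_2$ have the same surjective
polymorphisms, but $T$ is not positive Horn definable in $\Gamma_1$.
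Moreover, $\Qcsp(\Gamma_1)$ is in P and $\Qcsp(\Gamma_2)$ is
PSPACE-complete.
\end{theorem}

\begin{proof}
Let $f$ be a $k$-ary polymorphism of $\Gamma_1$ with infinite range.
There are only $2^k$ patterns of zeros, so $f$ is not constant on the
tuples with some one pattern. Changing one coordinate at a time, we find
$a,a'$ with $f(a)\ne f(a')$ that differ only in a coordinate $d$, where
both are non-zero. Whenever $u_d=v_d$, all tuples
$(a_i,a'_i,u_i,v_i)$ lie in $R$, and hence $f(u)=f(v)$. So $f(x)=e(x_d)$
for a unary $e$. As $e$ preserves $Z$ and $N$, it preserves $T$. This
proves the first assertion.

Let $B$ be the structure on $\{0,1\}$ in which $Z$ is $\{0\}$, $N$ is
$\{1\}$, and $R(x,y,u,v)$ means $x=y$. The map $\pi$ that sends $0$ to
$0$ and all other rationals to $1$ is a surjective homomorphism
$\Gamma_1\to B$. Choose a surjection
$\varphi\colon\{0,1\}^{\mathbb N}\to\Q$ that sends the zero sequence,
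and no other, to $0$. It is a homomorphism $B^{\mathbb N}\to\Gamma_1$.
Positive Horn formulas are preserved by $\pi$, by direct powers, and by
$\varphi$. So $\Gamma_1$ and $B$ satisfy the same positive Horn
sentences. The problem $\Qcsp(B)$ is a special case of quantified
2-satisfiability, which is in P~\cite{APT}.

Suppose that a positive Horn formula $\psi$ defines $T$ in $\Gamma_1$.
Then $\psi$ holds in $B$ at $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$. So it
holds in $B^{\mathbb N}$ at the indicator sequences of the three residue
classes modulo $3$. Applying $\varphi$ gives three non-zero rationals
that satisfy $\psi$, a contradiction.

Finally, an equality-free sentence over $Z$, $N$, and $T$ holds in
$\Gamma_2$ if and only if it holds on $\{0,1\}$, with $T$ read as
``not all equal''. Deciding such sentences is
PSPACE-hard~\cite{Schaefer,CKS}. The first-order theory of an infinite
set with one constant is in PSPACE, and hence so is $\Qcsp(\Gamma_2)$.
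\end{proof}

\section{Discussion}

The results above extend earlier work as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} contains the preservation theorem for
equality languages of~\cite{BC}. It implies that if $\Gamma$ and
$\Delta$ are finite temporal constraint languages and every surjective
polymorphism of $\Gamma$ preserves $\Delta$, then $\Qcsp(\Delta)$
reduces to $\Qcsp(\Gamma)$ in logarithmic space. Surjective
polymorphisms were previously used for subclasses of temporal
languages~\cite{CW1,CW2,Wrona}. In particular, Case~1 of
Proposition~\ref{prop:const} concerns the positive languages classified
in~\cite{CW1,CW2}.
\item Corollary~\ref{cor:elim} extends the elimination of universal
quantifiers in~\cite{BCW} from $\min$ and $\mx$ to all first-order
expansions of $(\Q;<)$. Unlike that result, it gives no polynomial bound
on the resulting formula.
\item Theorem~\ref{thm:counter} shows that the operations of infinite
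arity in~\cite{CM} cannot be replaced by surjective polymorphisms. It
also shows that both the theorem of~\cite{BC} and
Theorem~\ref{thm:main} fail once a single constant is allowed.
\end{itemize}

The counterexample relies on the definable partition of the domain into
$Z$ and $N$. Every essential polymorphism of $\Gamma_1$ factors through
this partition, and so has finite range. We do not know what happens
when no such partition exists.

\begin{question}
Does surjective preservation hold for every $\omega$-categorical
structure with a primitive automorphism group?
\end{question}

A first case to consider is the following.

\begin{question}
Does it hold for every structure that is first-order definable in the
countable random graph?
\end{question}

\end{document}
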